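\documentclass{article}
\usepackage{amsthm,a4wide,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Res}{\mathcal R}
\newcommand{\Err}{\mathcal E}
\newcommand{\U}{\mathsf U}
\newcommand{\om}{\omega}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2).\ }

\begin{document}
\title{Convergence and its Optimal Order in Multiscale Financial Models\\ with Non-Gaussian Stochastic Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
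We study controlled diffusions whose coefficients depend on an Ornstein--Uhlenbeck process driven by a L\'evy process and running on the time scale $t/\eps$. The value functions converge as $\eps\to0$ for all data if and only if the L\'evy measure has a logarithmic moment. If it has a moment of some positive order and the payoff is $\gamma$-H\"older, the error is $O(\eps^\theta)$ for every $\theta<\gamma/2$, and the exponent $\gamma/2$ cannot be improved. The diffusion matrix may be controlled and degenerate, and the coefficients are only Lipschitz.
\end{abstract}

\section{Introduction}
This paper concerns the two-scale control system in $\R^n\times\R$
\begin{equation}\label{sde}
\begin{cases}
dX(s)=f(X(s),Y_\eps(s^-),u(s))\,ds+\sigma(X(s),Y_\eps(s^-),u(s))\,dW(s), & X(t)=x,\\
dY_\eps(s)=-\frac1\eps Y_\eps(s^-)\,ds+dZ(s/\eps), & Y_\eps(t)=y,
\end{cases}
\end{equation}
and its value function
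\[
V^\eps(t,x,y)=\sup_{u(\cdot)}\E\big[e^{c(t-T)}g(X(T))\big].
\]
Here $W$ is a Brownian motion and $Z$ is an independent real L\'evy process with L\'evy measure $\nu$. In finance, $Y_\eps$ is a volatility factor which reverts quickly to its mean, as in \cite{FPS}, and moves by jumps, as in \cite{BNS}. If it has an invariant law $\mu$, the expected limit of $V^\eps$ is the solution of
\begin{equation}\label{eff}
-V_t+\int_\R H(x,y,DV,D^2V)\,\mu(dy)+cV=0,\qquad V(T,\cdot)=g,
\end{equation}
where $H(x,y,p,Q)=\min_u\{-\frac12\tr(\sigma\sigma^TQ)-f\cdot p\}$.

Bardi, Cesaroni and Scotti \cite{BCS}, extending \cite{BCM}, proved this convergence, without a rate, under three hypotheses. The measure $\nu$ must be sufficiently singular at the origin. The generator of $Y_\eps$ must satisfy a condition giving the strong maximum principle, which excludes the subordinators used in \cite{BNS}. Finally,
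\begin{equation}\label{qmom}
\int_{|z|>1}|z|^q\,\nu(dz)<\infty\quad\text{for some }q\in(0,1].
\end{equation}
Later convergence results treat unbounded data \cite{BK}, stable noise \cite{ZZZ}, and infinite-dimensional systems with jumps and nondegenerate slow noise \cite{BGT}. Error estimates are available, for instance, for a uniformly elliptic fast operator \cite{GM}, for portfolio problems with diffusive factors \cite{FHS}, and for nondegenerate systems without control \cite{RSX}. We know of no rate for \eqref{sde} with a general controlled, degenerate $\sigma$.

We obtain two results. The first, Theorem \ref{conv}, replaces all three hypotheses by
\begin{equation}\label{logmom}
\int_{|z|>1}\log|z|\,\nu(dz)<\infty,
\end{equation}
and shows that this condition is necessary. The second and main result is Theorem \ref{rate}. Under \eqref{qmom} alone, for a locally $\gamma$-H\"older payoff with $0<\gamma\le1$, it gives
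\[
|V^\eps-V|\le C_\theta\,\eps^\theta\quad\text{on compact sets, for every }\theta<\gamma/2 .
\]
By Proposition \ref{sharp}, no $\theta>\gamma/2$ is possible, whatever the nondeterministic process $Z$. We do not decide whether the bound holds at the endpoint $\theta=\gamma/2$.

The proof of the rate starts from a penalized form of Krylov's shaking of the coefficients \cite{Kr} and from Evans' perturbed test functions \cite{Ev}. After a Lipschitz solution is smoothed at scale $\delta$, the corrector leaves an error equal to $\eps$ times a fourth derivative. The obvious bound $\delta^{-3}$ for this derivative suggests the order $1/4$, familiar from the approximation of degenerate Bellman equations \cite{JPR}. We prove that, in the directions of diffusion and on average along nearly optimal trajectories, the derivative is only of order $\delta^{-1-o(1)}$. An iteration in the manner of Rubio de Francia \cite{RdF} then gives both sides of the error estimate.

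Section \ref{s2} lists the assumptions and Section \ref{s3} studies the fast process. Section \ref{s4} proves convergence. Section \ref{s5} contains the fourth order estimate, from which Section \ref{s6} derives the rate. Section \ref{s7} shows optimality and returns to the financial models.

\section{Standing assumptions on the control system}\label{s2}
Controls take values in a compact set $U$ and are progressively measurable for the filtration of $W$ and $Z(\cdot/\eps)$. The discount is $c\ge0$, and $g$ is continuous with $|g(x)|\le C(1+|x|^2)$. Both $\phi=f$ and $\phi=\sigma$ are continuous and satisfy
\[
|\phi(x,y,u)|\le C(1+|x|),\qquad |\phi(x,y,u)-\phi(x',y',u)|\le C\big(|x-x'|+(1+|x|)|y-y'|\big).
\]
We work in $\R^n$. The setting of \cite{BCS}, where the positive orthant is invariant, is recovered by restriction.

Consider two trajectories with the same control and noise, starting from $(x,y)$ and $(x',y')$. Their fast components differ by $e^{-(s-t)/\eps}(y-y')$. Gronwall's lemma gives, for $p\ge2$ and uniformly in $\eps$ and in the control,
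\begin{equation}\label{gron}
\begin{gathered}
\E\sup_s|X(s)|^p\le C_p(1+|x|^p),\\
\E|X(s)-X'(s')|^2\le C|x-x'|^2+C(1+|x|^2)\big(|s-s'|+\eps|y-y'|^2\big).
\end{gathered}
\end{equation}
We use two standard facts. The first is the dynamic programming principle for continuous value functions (see \cite{BT}), here
\begin{equation}\label{dpp}
V^\eps(t,x,y)=\sup_{u(\cdot)}\E\big[e^{-ch}V^\eps(t+h,X(t+h),Y_\eps(t+h))\big].
\end{equation}
The second is that \eqref{eff} has at most one continuous viscosity solution with quadratic growth; see \cite{DL} and \cite[Section 6]{BCS}. This holds for every probability measure $\mu$.

\section{The fast subsystem}\label{s3}
Let $Y^y_s=e^{-s}y+Y^0_s$ be the fast process with $\eps=1$ started at $y$, and let $P_s$ be its semigroup.

\subsection{Ergodic properties}
\begin{proposition}[{\cite[Theorems 17.5 and 17.11]{Sato}}]\label{sato}
If \eqref{logmom} holds, there is a unique invariant law $\mu$, and $Y^y_s$ converges to it in law as $s\to\infty$. If \eqref{logmom} fails, then $\PP(|Y_s^0|\le R)\to0$ for every $R$.
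\end{proposition}
Assume \eqref{qmom} in the rest of this section. Then $\sup_{s\le1}|Z(s)|^q$ is integrable \cite[Section 25]{Sato}. Since $Y_s^0$ has the law of $\int_0^se^{-r}dZ(r)$, splitting into unit intervals gives $\sup_s\E|Y_s^0|^q<\infty$. Thus $\mu$ has a finite $q$-th moment. For $\phi$ bounded by $1$ and $1$-Lipschitz we obtain
\begin{equation}\label{mix}
\Big|P_s\phi(y)-\int\phi\,d\mu\Big|\le Ce^{-qs}(1+|y|)^q,\qquad \E\min\{1,|Y^y_s-y|\}\le Cs^{q/2}(1+|y|)^q .
\end{equation}

\subsection{Occupation times}
For small $\delta>0$ we put
\[
\lambda=|\log\delta|,\qquad \G=\int_0^{\lambda^2}P_s\,ds .
\]
The next lemma dominates the correlations of $Y$ by a few product measures. It uses that $Y$ is one-dimensional.

\begin{lemma}\label{green}
Fix $A>0$. For small $\delta$ there are at most $C\lambda$ Borel sets $S_0=\R,S_1,\dots$, with $\pi_i:=\mu(S_i)\ge\delta^C$, such that
\[
\int\G[\varphi(y,\cdot)](y)\,\mu(dy)\le\delta+\lambda^C\sum_i\frac1{\pi_i}\iint_{S_i\times S_i}\varphi\,d\mu\,d\mu
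\]
for every $\varphi\ge0$ whose supremum and Lipschitz constant are at most $\delta^{-A}$.
\end{lemma}
\begin{proof}
Let $h$ be a high power of $\delta$. Cover $[-1/h,1/h]$ by consecutive intervals $I$ of length $h$, and retain those with $\mu(I)\ge h^3$. The rest of $\R$ has measure at most $Ch^q$.

Put $O_I=\int_0^{2\lambda^2}1_I(Y_s)ds$ and $g_I=\sup_y\E_yO_I$. By the strong Markov property the supremum may be restricted to $y\in\bar I$. If $y_I$ is the midpoint of $I$, the conditions $y\in\bar I$ and $Y^y_s\in I$ imply $|(1-e^{-s})y_I-Y^0_s|\le2h$. Counting the intervals with this property gives
\[
\sum_Ig_I\le\int_0^{2\lambda^2}\min\Big\{\frac3{h^2},\,1+\frac4{1-e^{-s}}\Big\}ds\le C\lambda^2 .
\]
The strong Markov property also gives $\PP(O_I>2kg_I)\le2^{-k}$ for integers $k$.

The left side of the assertion is $\int\varphi\,d\mathsf m$, where $\mathsf m=\int_0^{\lambda^2}\mu(dy)P_s(y,dy')ds$ has marginals $\lambda^2\mu$. Up to an error smaller than every power of $\delta$,
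\[
\mathsf m(I\times I')\le\lambda^{-2}\E_\mu[O_IO_{I'}]\le2\lambda^2\mu(I)\mu(I')\min\Big\{\frac{g_I}{\mu(I)},\frac{g_{I'}}{\mu(I')}\Big\}.
\]
For $i\ge1$ let $S_i$ be the union of the retained intervals with $g_I\ge2^i\mu(I)$, omitting empty sets. Then $2^i\le C\lambda^2/\pi_i$, and the last minimum is at most $\sum_i2^{i+1}1_{S_i\times S_i}$ on $I\times I'$. Multiply by $\inf_{I\times I'}\varphi$ and sum. The total error is at most $C\lambda^2\delta^{-A}h^q\le\delta$.
\end{proof}

\section{The Convergence Theorem}\label{s4}
\begin{theorem}\label{conv}
If \eqref{logmom} holds, $V^\eps$ converges locally uniformly in $[0,T]\times\R^n\times\R$ to the unique continuous viscosity solution $V$ of \eqref{eff} with quadratic growth. If \eqref{logmom} fails, there are data as in Section \ref{s2} for which $V^\eps$ does not converge pointwise.
\end{theorem}
\begin{proof}
\step1{Compactness} By \eqref{gron} and time homogeneity, the $V^\eps$ have uniform quadratic growth and are locally equicontinuous. Moreover $V^\eps(t,x,y)-V^\eps(t,x,0)\to0$. Hence every sequence $\eps\to0$ has a subsequence along which $V^\eps$ converges locally uniformly to some $V(t,x)$ with $V(T,\cdot)=g$.

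\step2{The limit equation} Let $\psi$ be smooth, with derivatives of polynomial growth, and touch $V$ globally from above or below at $(t,x)$, $t<T$. Take $y=0$ and fix $h>0$. The variables $Y_\eps(t+h)$ are tight. So by \eqref{gron} we may replace $V^\eps$ by $V$ in \eqref{dpp}, with an error that vanishes along the subsequence. It\^o's formula gives, uniformly in $\eps$,
\[
\sup_{u(\cdot)}\E\big[e^{-ch}\psi(t+h,X(t+h))\big]=\psi+h(\psi_t-c\psi)-\int_0^h\E H(x,Y^0_{s/\eps},D\psi,D^2\psi)\,ds+o(h).
\]
Here $\psi$ and its derivatives are evaluated at $(t,x)$, and the lower bound is obtained with a measurable minimizer $u(Y_\eps)$ in $H$. By Proposition \ref{sato} the integral tends to $h\int H\,d\mu$. Letting $\eps\to0$ and then $h\to0$ gives the viscosity inequalities. Uniqueness yields convergence of the whole family.

\step3{Necessity} Suppose \eqref{logmom} fails and start from $t=y=0$. By Proposition \ref{sato} we can choose inductively $R_i\uparrow\infty$ and $\eps_i\downarrow0$ so that the expected time in $[0,T]$ spent by $Y_{\eps_i}$ outside $\{R_i+1\le|y|\le R_{i+1}\}$ is at most $1/i$. Let $\phi:\R\to[0,1]$ be Lipschitz and equal alternately to $0$ and $1$ on these sets. Take $n=1$, $f=c=0$, $\sigma=x\phi(y)$ and $g=x^2$. Then $V^\eps(0,1,0)=\E\exp\int_0^T\phi^2(Y_\eps)ds$ has both $1$ and $e^T$ as limit points.
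\end{proof}

\section{A fourth order estimate for supersolutions}\label{s5}
In this section $x$ ranges over the torus $(\R/2\pi\mathbb Z)^n$. Fix $\eta\in(0,1)$ and put $K=\delta^{-\eta}$. Constants $C$ do not depend on $\delta$. We write $A\lesssim B$ if $A\le K^{C}B$ for small $\delta$, \emph{with an exponent depending only on $n$}. This absorbs all constants and all powers of $\lambda$. A smooth function is \emph{tame} if it and each of its derivatives are bounded by a power of $1/\delta$.

A \emph{triple} $\beta=(f_\beta,a_\beta,\ell_\beta)$ consists of a vector, a symmetric matrix, and a function in the span of $1,\cos x_i,\sin x_i$. Put
\[
L_\beta=f_\beta\cdot D+\tr(a_\beta D^2),\qquad A_\beta=\partial_t+L_\beta,
\]
\[
\mathcal T_\beta[w]=\sup\big\{|L_vL_{v'}w|:\ |f_v|,|f_{v'}|\le1,\ \ 0\le a_v,a_{v'}\le a_\beta\big\}.
\]
A \emph{control set} is a compact convex set of triples with $a_\beta\ge0$ and $|f_\beta|+|a_\beta|+\delta\|\ell_\beta\|_\infty\le C$.

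\begin{proposition}\label{key}
Let $\K,\bar\K$ be control sets and let $\delta^C\le\pi\le1$. Let $\alpha_t\in\K$ and $\bar\alpha_t\in\bar\K$ be progressively measurable, with
\[
a_{\bar\alpha_t}\ge\pi a_{\alpha_t},\qquad\bar\alpha_t+\pi(\K-\alpha_t)\subset\bar\K .
\]
Let $X$ be an It\^o process on $[t_0,T]$ with generator $L_{\bar\alpha_t}$. Suppose $w$ is tame, $A_\beta w\le\ell_\beta$ for all $\beta\in\bar\K$, and $|w(t,x)-w(t,x')|\le C(N+|x-x'|)$ with $N\ge\delta$. Then
\begin{equation}\label{keyeq}
\pi\,\E\int_{t_0}^T\mathcal T_{\alpha_t}[e^{\delta^2\Delta}w](t,X_t)\,dt\lesssim\delta^{-2}\Big(N+\E\int_{t_0}^T(\ell_{\bar\alpha_t}-A_{\bar\alpha_t}w)(t,X_t)\,dt\Big).
\end{equation}
\end{proposition}

Duhamel's formula bounds $\mathcal T$ by averages of the nonnegative defect $\ell-Aw$ over thin ellipsoids, whose orientation is random and may change quickly. We shall compare them with thicker ellipsoids that seldom need to be changed.

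\subsection{Normalization and kernels}
Divide $w$ and all $\ell_\beta$ by the right side of \eqref{keyeq}, and use $\pi(t-t_0)$ as the time variable. The horizon becomes $T'\le\pi T$. With $\alpha'_t=\bar\alpha_t/\pi-\alpha_t$, set
\[
\mathcal A^\beta_t=\partial_t+L_{\alpha'_t+\beta},\quad R^\beta_t=\ell_{\alpha'_t+\beta}-\mathcal A_t^\beta w,\quad\rho_t=R_t^{\alpha_t},\quad J(v)=\ell_v-L_vw .
\]
When a real process is meant, such functions are evaluated at $(t,X_t)$ after all operators have been applied. For $\beta,\beta'\in\K$ and $v\in\K-\K$ we have
\begin{gather}
R^\beta\ge0,\qquad R^\beta-R^{\beta'}=J(\beta-\beta'),\qquad\mathcal A^\beta J(v)=L_vR^\beta+O(1/\pi),\label{alg}\\
|D^k\ell_\beta|\le C,\qquad|w(t,x)-w(t,x')|\le C(\delta^2+\delta|x-x'|),\qquad\E\int_0^{T'}\rho_t\,dt\le\delta^2.\label{norm}
\end{gather}
We must prove that $\E\int_0^{T'}\mathcal T_{\alpha_t}[e^{\delta^2\Delta}w]\,dt\lesssim1$. Since $a_{\alpha'_t}\ge0$, on an extension of the probability space there is an It\^o process $\Xi$ with generator $L_{\alpha_t}$ such that $X-\Xi$ has generator $L_{\alpha'_t}$.

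Let $\Lambda\ge K^2$ be a power of $K$, to be fixed in Lemma \ref{chain} with an exponent depending only on $n$. Fix a width $h\in[\delta,2]$ and a time $\tau=2^ih^2\le h/\Lambda$, $i\in\mathbb N$. The \emph{scales} are the numbers $s=h^2,2h^2,4h^2,\dots,\tau$. For $b\in\K$ put
\[
\Omega_{s,b}=h^2\Delta+sL_b,\qquad\Sigma_{s,b}=h^2\,\mathrm{Id}+sa_b,
\]
\[
\kappa_{s,b}=\int_1^Ke^{\vartheta\Omega_{s,b}}\vartheta^{-k_0}d\vartheta,\qquad\tk_{s,b}=\int_1^Ke^{\vartheta\Omega_{s,b}}\vartheta^{-k_0-1}d\vartheta .
\]
We identify an operator $\phi\mapsto\int\phi(\cdot+z)\mathsf m(dz)$ with the measure $\mathsf m$ on $\R^n$. Note that $\tk\le\kappa\le K\tk$, and that the derivative of $\tk_{s,b}$ with respect to $b$ in the direction $v$ is $sL_v\kappa_{s,b}$.

Write $\Sigma=\Sigma_{s,b}$ and $|z|_\Sigma=|\Sigma^{-1/2}z|$. Integration in $\vartheta$ shows that on $\{|z|_\Sigma\le K^{1/3}\}$ the density of $\kappa$ is comparable to $(\det\Sigma)^{-1/2}(1+|z|_\Sigma)^{2-n-2k_0}$, and that $|\Sigma^{1/2}D\log\tk|\le C$ there. The mass outside this set is $O(K^{(2-2k_0)/3})$. We choose $k_0$ so that this is as high a power of $\delta$ as we need. Since $w$ is tame, measures of such small mass and events of such small probability contribute at most $\delta^{10}$ to each estimate below, and we omit them. With this convention, a Gaussian measure $G$ with mean $z$ and covariance $S$ has the following properties.
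\begin{itemize}
\item[(K1)] $|(S^{1/2}D)^kG|\le\lambda^CG$ for $k\le4$.
\item[(K2)] If $1\le\vartheta\le K$, $K^{-2}\Sigma\le S\le\vartheta\lambda^C\Sigma$ and $|z|_\Sigma\le\lambda^C$, then $\vartheta^{-k_0}G\lesssim\kappa_{s,b}$.
\item[(K3)] If $S\le2\Sigma/K$ and $|z|_\Sigma\le K^{-1/3}$, then $G\,\tk_{s,b}\le(1+\lambda^{-2})\tk_{s,b}$.
\end{itemize}
For (K1), bound the Hermite polynomials within $\lambda$ standard deviations. For (K2), the density of $G$ at $z'$ is at most $K^n(\det\Sigma)^{-1/2}(\vartheta\lambda^C)^{k_0+n/2}(1+|z'|_\Sigma)^{-n-2k_0}$. Property (K3) follows from the bound on $D\log\tk$. Finally, by \eqref{norm}, $|GJ(v)|\lesssim1$ for $v\in\K-\K$ whenever $S\ge h^2\lambda^{-2}\mathrm{Id}$.

\subsection{A tree of reference controls}
Let $m=\dim\K$, which is bounded in terms of $n$. Write $\beta\preceq M'b$ if $b=\beta/M'+(1-1/M')\beta'$ for some $\beta'\in\K$. This implies $R^\beta\le M'R^b$ and $a_\beta\le M'a_b$. By Minkowski's theorem on centroids, each point of a convex body in $\K$ is $\preceq m+1$ times its centroid.

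The \emph{nodes} are the words $\om$ in the letters $0,1$ of length $|\om|\le j_*:=\lceil2\log_2(1/\delta)\rceil$ with at most $m+1$ letters $1$. There are at most $\lambda^C$ of them. The parent of $\om$ is $\om^-$. A proper ancestor $\om'$ is \emph{marked for $\om$} if it is the root or if $\om'1$ is a prefix of $\om$. The last marked ancestor is $\om^*$.

Each node will be \emph{active} on certain random time intervals. On each of them it carries a fixed convex body $B_\om\subset\K$, with centroid $c_\om$, and a fixed point $b_\om\in\K$. For an active node put
\[
Q_\om(v)=\sum_s\kappa_{s,b_\om}J(v),\qquad\mathsf R_\om(\beta)=\sum_s\kappa_{s,b_\om}R^\beta,\qquad z_\om=\mathsf R_\om(b_\om).
\]
A node is \emph{low} at time $t$ if it is active, $\alpha_t\in B_\om$, and $z_\om\le\Lambda2^{-|\om|}$. It is \emph{waiting} if it is inactive and its parent is low.

The root is always active, with $B_\emptyset=\K$ and $b_\emptyset=c_\emptyset$. The other nodes are defined by induction on their length. While $\om^*$ is active, let
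\[
\mathcal Q_\om=\sum_{\om'\text{ marked for }\om}Q_{\om'},\qquad\hat{\mathcal Q}_\om=\mathcal Q_\om-\min_{B_{\om^*}}\mathcal Q_\om,\qquad p_\om=2^{-|\om|}/\Lambda .
\]
When $\om^*$ becomes active, set $B_\om=\{\beta\in B_{\om^*}:\hat{\mathcal Q}_\om(\beta)\le p_\om\}$. \emph{Reset} $B_\om$ by the same formula whenever the increment of $\mathcal Q_\om$ since the last setting has oscillation $p_\om/4$ on $B_\om$. Put $b_\om=(b_{\om^-}+c_\om)/2$. The node $\om$ is initially inactive. It is activated once it has waited a total time $\tau/K$, counted from the later of its own last deactivation and its parent's last activation. It is deactivated when $B_\om$ is reset or its parent is deactivated. Its number $n_\om$ of active periods is at most $1+KT'/\tau$.

At all times, as subsets of $B_{\om^*}$,
\begin{equation}\label{incl}
\{\hat{\mathcal Q}_\om\le p_\om/2\}\subset B_\om\subset\{\hat{\mathcal Q}_\om\le2p_\om\}.
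\end{equation}
Indeed, suppose that $\hat{\mathcal Q}_\om$ took the values $0$ at $\beta_0$ and $up_\om>p_\om$ at $\beta$ at the last setting. Then $\beta_0+(\beta-\beta_0)/u\in B_\om$, so at present $\mathcal Q_\om(\beta-\beta_0)\ge3up_\om/4$. This proves the first inclusion. The present minimizer therefore lies in $B_\om$, and the second follows.

Let $M=8(m+1)$. If $\om'$ is active and is $\om$ or a descendant of $\om$, then
\begin{equation}\label{dom}
\beta\preceq Mb_\om\quad\text{for }\beta\in B_{\om'}\cup\{b_{\om'}\},\qquad b_\om\preceq2^{|\om'|-|\om|}b_{\om'} .
\end{equation}
Only the case $\om\ne\emptyset$, $\beta\in B_{\om'}$ needs proof. We have $B_{\om'}\subset B_{\om''}$ for some $\om''$ between $\om$ and $\om'$ with the same marked ancestors as $\om$. So $\hat{\mathcal Q}_\om(\beta)\le2p_\om$. If $\beta_0$ minimizes $\hat{\mathcal Q}_\om$, then $\frac14\beta+\frac34\beta_0\in B_\om$ by \eqref{incl}. Hence $\beta\preceq4(m+1)c_\om$, and $c_\om\preceq2b_\om$.

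We also need a substitute for $z_\om$ that is continuous in time. At each activation choose $v_1,\dots,v_m$ in $\{\beta-b_\om:\beta\preceq Mb_\om\}$ spanning the largest volume. If $\beta\preceq M'b_\om$, then $(\beta-b_\om)/M'$ belongs to this set, so $\beta-b_\om$ has coordinates at most $M'$ in absolute value in this basis. Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(\zeta)=1/(\delta^2+|\zeta|)$. With $b=b_\om$ and $\zeta_{s,l}=e^{\Omega_{s,b}/\lambda^2}J(v_l)$, put
\[
F_{\om,s}=\sum_l\kappa_{s,b}\Phi(\zeta_{s,l}),\quad F_\om=\sum_sF_{\om,s},\quad I_{\om,s}=\sum_l\kappa_{s,b}\big[\Phi''(\zeta_{s,l})\,a_{\alpha'_t+\alpha_t}D\zeta_{s,l}\cdot D\zeta_{s,l}\big].
\]
Thus $I_{\om,s}$ is the It\^o correction in the drift of $F_{\om,s}$. We have $|\Phi'(\zeta_{s,l})|\le C\lambda$, $|\zeta|\le C(\Phi(\zeta)+\delta^2)$ and $|J(v_l)|\le MR^b$. By (K2), $F_\om\lesssim1$ always, and
\begin{equation}\label{lowb}
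F_\om\lesssim\sum_{s,l}\kappa_{s,b}|J(v_l)|\lesssim2^{-|\om|}\quad\text{at low times of $\om$, and by continuity at their limits.}
\end{equation}
Let $G$ be $\kappa_{s,b}$, or a Gaussian with covariance between $\Sigma_{s,b}/(C\lambda)$ and $C\Sigma_{s,b}$ and mean of $\Sigma_{s,b}$-norm at most $\lambda^C$. Factoring out $e^{\Omega_{s,b}/\lambda^2}$ and using (K2) gives
\begin{equation}\label{swap}
|GJ(\beta-b)|\lesssim M'(F_\om+\delta^2)\quad\text{if }\beta\preceq M'b .
\end{equation}

\begin{lemma}\label{count}
For every node $\om$ and scale $s$,
\begin{equation}\label{counteq}
\E\,n_\om\lesssim2^{|\om|},\qquad\E\int_{\{\om\text{ active}\}}\big(s^{-1}\kappa_{s,b_\om}\rho+I_{\om,s}\big)dt\lesssim1 .
\end{equation}
\end{lemma}
\begin{proof}
Steps 1 and 2 deduce the second bound from the first bound for $\om$ and its ancestors. Step 3 closes an induction.

\step1{A Lyapunov process} Fix $s$. Let $\om_0,\dots,\om_j=\om$ be the path from the root, and abbreviate $b_i=b_{\om_i}$, $\tk_i=\tk_{s,b_i}$, $\mathsf w_i=j-i+1$. A \emph{position} is a finite sum $\Pi=\sum\mathsf m\,J(v)$, where the $\mathsf m$ are signed measures. Its \emph{weight} is the measure $[\Pi]=s\sum L_v\mathsf m$. All positions below satisfy $|\Pi|\lesssim1$ and, by \eqref{alg},
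\[
\mathcal A^\beta\Pi=s^{-1}[\Pi]R^\beta+O(\lambda^C/\pi).
\]
Let $\mathcal V_t$ be the sum of the following terms.

(a) While $\om_i$ is active, $i\ge1$, include $\mathsf w_i\int_0^1\kappa_{s,(1-u)b_{i-1}+ub_i}J(b_i-b_{i-1})\,du$. Its weight is $\mathsf w_i(\tk_i-\tk_{i-1})$.

(b) While $\om$ is active, include $K^{-C_1}F_{\om,s}$. Its linearization at time $t$ is the position obtained by replacing $\Phi(\zeta_{s,l})$ with $\Phi'(\zeta_{s,l})\zeta_{s,l}$ and freezing the function $z\mapsto\Phi'(\zeta_{s,l}(t,X_t+z))$. By (K1) and (K2), we can choose $C_1=C_1(n)$ so that the weight of the linearization is at least $-\tk_j/2$. The drift of the term is that of its linearization plus $K^{-C_1}I_{\om,s}$. At deactivation, replace the term by its linearization. This does not decrease it, because $\Phi(\zeta)\le\zeta\Phi'(\zeta)$.

(c) Positions are not removed at deactivation. Suppose some nodes of the path are deactivated and $\om_i$ is the deepest one remaining active. Merge their positions, and any existing residue, into a single \emph{residue} $\Gamma$. From then on include $D_t\Gamma$, where
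\[
D_t\phi(x)=\big(e^{\mathsf t\,L_{b_i}}\phi\big)\Big(x-\int1_{\{\om_i\text{ low}\}}\,d\Xi\Big),\qquad\mathsf t=\int1_{\{\om_i\text{ low}\}}\,dr,
\]
the integrals running from the merger to $t$. The drift of $D_t\Gamma$ is $D_t\mathcal A^{b_i}\Gamma$ when $\om_i$ is low and $D_t\mathcal A^{\alpha_t}\Gamma$ otherwise. Remove the residue when $\mathsf t=s/K$. This happens no later than the reactivation of $\om_{i+1}$. If $\om_i$ is deactivated first, freeze $D_t$ and merge again.

\step2{Drift and jumps of $\mathcal V$} At low times $\alpha_t\preceq Mb_i$. By the exponential martingale inequality, the Gaussian $D_t$ therefore satisfies the hypotheses of (K3). Telescoping the weights in (a), induction over the mergers gives
\[
[\Gamma]\ge-\mathsf w_{i+1}\tk_i,\qquad[D_t\Gamma]\ge-(1+\lambda^{-2})\mathsf w_{i+1}\tk_i\ge-\mathsf w_i\tk_i .
\]
If $\om_i$ is the deepest active node, the terms (a) have total weight at least $\mathsf w_i\tk_i-\mathsf w_0\tk_0$. Since $R^\beta\ge0$, the drift of $\mathcal V$ is at least
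\[
1_{\{\om\text{ active}\}}\Big(\frac{\tk_j\rho}{2s}+K^{-C_1}I_{\om,s}\Big)-\frac{\mathsf w_0}s\tk_0\rho-1_{\{\text{residue present, }\om_i\text{ low}\}}\frac{\mathsf w_i}s\tk_iR^{b_i}-\frac{\lambda^C}\pi .
\]
The last term has integral $\lesssim1$. The preceding one has integral $\lesssim2^{-i}$ for each residue. For the root term, let $|\tk_0|$ be the mass of $\tk_0$. By \eqref{norm}, $(\tk_0-|\tk_0|)w=O(s)$ and $(\tk_0-|\tk_0|)\ell_{\alpha'_t+\alpha_t}=O(s/\pi)$. It\^o's formula for the first function gives $\E\int\tk_0\rho\,dt\le Cs$.

The process $\mathcal V$ can jump down only at an activation of some $\om_{i+1}$ or at the removal of a residue attached to $\om_i$. Both times are limits of low times of $\om_i$. At an activation, the new terms are $\lesssim2^{-i}$ in absolute value by \eqref{dom}, (K2) and \eqref{lowb}. A residue consists of at most $j+1$ positions from descendants of $\om_i$, each convolved with at most $j$ Gaussians $D$. At removal, the last Gaussian has covariance $2sa_{b_i}/K$. Every Gaussian component of the residue then has covariance between $\Sigma_{s,b_i}/K$ and $\vartheta\lambda^C\Sigma_{s,b_i}$, where $\vartheta$ is the variable in the definition of $\kappa$. So \eqref{dom}, (K2) and \eqref{lowb} bound the residue by $\lesssim2^{-i}$ as well.

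There are at most $n_{\om_{i+1}}$ residues attached to $\om_i$, and $|\mathcal V|\lesssim1$. Taking expectations, the second expression in \eqref{counteq} is $\lesssim1+\sum_i2^{-i}\E n_{\om_i}$.

We record a consequence. We saw that $F_\om\lesssim2^{-|\om|}$ at each activation. Once \eqref{counteq} holds for $\om$, It\^o's formula therefore gives
\begin{equation}\label{cap}
\E\int_{\{\om\text{ active}\}}|\text{drift of }F_\om|\,dt+\E\sum_{\text{active periods}}F_\om(\text{end of the period})\lesssim1 .
\end{equation}

\step3{Counting resets} We use induction on the number of marked ancestors. This number is at most $m+2$, so only boundedly many powers of $K$ are lost. The root has $n_\emptyset=1$. For $\om\ne\emptyset$, its marked ancestors satisfy \eqref{counteq} and \eqref{cap} by induction.

During an active period of $\om^*$, with $p=p_\om$, consider the convex function of linear forms
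\[
\Psi(\mathcal Q)=p\log\frac1{|B_{\om^*}|}\int_{B_{\om^*}}e^{-\mathcal Q(\beta-c_{\om^*})/p}\,d\beta .
\]
This is the log-Laplace transform underlying the entropic barrier \cite{BE}. It satisfies $0\le\Psi(\mathcal Q)\le\operatorname{osc}_{B_{\om^*}}\mathcal Q$. Let $\mathcal Q,\mathcal Q'$ be the values of $\mathcal Q_\om$ at consecutive settings. Then
\[
\Psi(\mathcal Q')-\Psi(\mathcal Q)-D\Psi(\mathcal Q)(\mathcal Q'-\mathcal Q)=p\log\big(1+\langle e^{-\xi}-1+\xi\rangle\big).
\]
Here $\langle\cdot\rangle$ is the mean for the density proportional to $e^{-\mathcal Q/p}$, and $\xi$ is $(\mathcal Q'-\mathcal Q)/p$ minus its mean. Since $|\{\hat{\mathcal Q}\le up\}|\le u^m|B_\om|$ for $u\ge1$, this density is at least $1/(C|B_\om|)$ on $B_\om$. The affine function $\xi$ has oscillation $1/4$ on $B_\om$, so $|\xi|\ge1/16$ on a fraction $4^{-m}$ of $B_\om$. The displayed quantity is thus at least $p/C$.

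Sum over the settings, using convexity for the last incomplete interval, and then over the active periods of $\om^*$. The terms with $D\Psi$ form a stochastic integral of $d\mathcal Q_\om(v)$ with $v\in B_{\om^*}-B_{\om^*}$. By \eqref{alg}, \eqref{dom}, (K1) and \eqref{counteq} for the marked ancestors, its expectation is $\lesssim1$ in absolute value. Also $\mathcal Q_\om=\mathcal Q_{\om^*}+Q_{\om^*}$, where $\mathcal Q_\emptyset=0$. By \eqref{incl} and \eqref{swap}, the final value of $\Psi$ in each period is $\lesssim2^{-|\om^*|}+F_{\om^*}$. The expected sum of these values is $\lesssim1$.

Hence the expected number of resets of $B_\om$ is $\lesssim2^{|\om|}$. Each deactivation of $\om$ is caused by a reset at $\om$ or at an ancestor, so $\E n_\om\lesssim2^{|\om|}$. Steps 1 and 2 complete the induction.
\end{proof}

\subsection{Existence of low nodes}
Define the error process
\[
e_t=\frac\tau\pi+\sum_{\om\text{ waiting}}2^{-|\om|}+\sum_{\om\text{ active}}\ \sum_s\big(\kappa_{s,b_\om}\rho+sI_{\om,s}\big).
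\]
A node waits for a total time at most $(n_\om+n_{\om^-})\tau$. Lemma \ref{count} therefore gives
\begin{equation}\label{eint}
\E\int_0^{T'}e_t\,dt\lesssim\tau .
\end{equation}
For active $\om\neq\emptyset$ and $\beta\in\K$, we have $\mathcal Q_\om(\alpha_t-\beta)\le e_t-\sum\mathsf R_{\om'}(\beta)$, the sum being over the marked ancestors. By \eqref{incl} and induction along them, if $\om$ is active and $2e_t\le p_\om$, then
\begin{equation}\label{constr}
\alpha_t\in B_\om,\qquad\mathsf R_{\om'}(c_\om)\le3p_\om\quad\text{for every $\om'$ marked for $\om$}.
\end{equation}
Apply this to the deepest node on the path to $\om$ that satisfies the condition, or use the root if there is none. With \eqref{dom}, we get for every active $\om$
\begin{equation}\label{alphadom}
\alpha_t\preceq C(1+\Lambda2^{|\om|}e_t)\,b_\om .
\end{equation}

\begin{lemma}\label{chain}
For a suitable $\Lambda$, whenever $j\geq0$ and $2^{-j}\ge\Lambda^2e_t$, some node of length $j$ is low at time $t$ together with all its ancestors.
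\end{lemma}
\begin{proof}
In this proof the implicit exponents do not depend on $\Lambda$. Since $e_t\ge\delta^2$, we have $j\le j_*$. The root has $z_\emptyset\le e_t+|Q_\emptyset(b_\emptyset-\alpha_t)|\lesssim1$, so it is low for large $\Lambda$. Let $\om$ be low, with $i=|\om|<j$. Its children are active, since otherwise $e_t\ge2^{-j}$.

\step1{Passing to a child} We claim that each child $\om'$ satisfies
\begin{equation}\label{euler}
2^{i+1}z_{\om'}\le2^iz_\om+K^{C_0}\big(1+2^i\mathsf R_\om(c_{\om'})\big),\qquad C_0=C_0(n).
\end{equation}
Write $b=b_\om$, $b'=b_{\om'}$, $c'=c_{\om'}$ and $\alpha=\alpha_t$. Then
\[
2z_{\om'}\le2\kappa_{h^2,b'}R^{b'}+\sum_s\kappa_{2s,b'}(R^b+R^{c'}).
\]
By (K2), the first term is $\lesssim\mathsf R_\emptyset(b')$. Expanding $b'$ as a convex combination of centroids and using \eqref{constr} shows that this is $\lesssim2^{-i}$. The terms with $R^{c'}$ are $\lesssim\mathsf R_\om(c')$. Next, since $\Omega_{2s,b'}=\Omega_{s,b}+sL_{c'}$,
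\[
(\kappa_{2s,b'}-\kappa_{s,b})R^b=\int_1^K\!\!\int_0^1e^{\vartheta(\Omega_{s,b}+usL_{c'})}\,sL_{c'}R^b\,du\,\vartheta^{1-k_0}d\vartheta .
\]
The operators $L$ commute, so
\[
L_{c'}R^b=L_{c'}\rho+L_{b-\alpha}(R^{c'}-\rho)+O(1)+L_\alpha J(b-\alpha).
\]
By (K1) and (K2), the first three terms contribute $\lesssim e_t+\mathsf R_\om(c')$. The first order part of $L_\alpha$ contributes $\lesssim(s/h)z_\om\le2^{-i}$. In its second order part, put one derivative on the Gaussian and one on the $\zeta_{s,l}$. By the Cauchy--Schwarz inequality this part contributes
\[
\lesssim\sum_l\kappa_{s,b}\big|\sqrt s\,a_\alpha^{1/2}D\zeta_{s,l}\big|\lesssim\big(sI_{\om,s}(z_\om+\delta^2)\big)^{1/2}\lesssim(e_t\Lambda2^{-i})^{1/2}\le2^{-i}.
\]
Summing over $s$ proves \eqref{euler}. We take $C_0$ large enough that also $z_\emptyset\le K^{C_0}$.

\step2{Few marks are needed} Descend from the root as follows. If $2^{|\om|}\mathsf R_\om(c_{\om0})\le1$, go to $\om0$. Otherwise call $\om$ \emph{critical} and go to $\om1$; then $2^{|\om|}\mathsf R_\om(c_{\om1})\le1$ by \eqref{constr}. By \eqref{euler}, every node visited has $2^{|\om|}z_\om\le K^{C_0+1}$. If $\Lambda\ge K^{C_0+1}$, it is therefore low, again by \eqref{constr}.

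The descent reaches length $j$ unless it meets $m+2$ critical nodes $\om_1,\dots,\om_{m+2}$. In that case consider the nonnegative matrix
\[
\big(2^{|\om_l|}\,\mathsf R_{\om_k}(c_{\om_l0})\big)_{k,l}.
\]
Its diagonal entries exceed $1$. Its entries are at most $MK^{C_0+1}$ for $l\le k$ by \eqref{dom}, and at most $3/\Lambda$ for $l>k$ by \eqref{constr}. Every nontrivial permutation uses an entry with $l>k$. So the determinant is positive if $\Lambda\ge K^{(C_0+2)(m+2)}$. But the $\mathsf R_{\om_k}$ are affine functions on a space of dimension $m$, so the rank is at most $m+1$. This is a contradiction.
\end{proof}

\subsection{Proof of the estimate}
For $r\ge t$ let $X_{t,r}=X_r-\Xi_r+\Xi_t$. We use the notation $\Omega_{s,b}$ for all $s\ge0$.

\begin{lemma}\label{plate}
Let $\displaystyle\mathcal D_t(h,\tau)=\int_t^{t+\tau/K}\big(e^{\Omega_{r-t,\alpha_t}}R_r^{\alpha_t}\big)(X_{t,r})\,dr$. Then $\displaystyle\E\int_0^{T'-\tau}\mathcal D_t(h,\tau)\,dt\lesssim\tau^2$.
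\end{lemma}
\begin{proof}
\step1{A reference node} By \eqref{lowb}, $F_\om\le\Lambda'2^{-|\om|}$ at low times, for some $\Lambda'$ with $1\le\Lambda'\lesssim1$. An \emph{event} of $\om$ is a deactivation, or the completion by $F_\om$ of an upcrossing of $[\Lambda'2^{-|\om|},2\Lambda'2^{-|\om|}]$ within an active period. By \eqref{counteq}, \eqref{cap} and the upcrossing inequality, the expected number of events of $\om$ is $\lesssim2^{|\om|}$. Put
\[
e_t^*=e_t+\sup_{t\le r\le t+\tau}\frac{\int_t^re_u\,du}{h^2+r-t}+\sum_\om2^{-|\om|}\,\#\{\text{events of $\om$ in }(t,t+\tau]\}.
\]
The supremum is bounded by a sum of averages over dyadic lengths. So \eqref{eint} gives $\E\int_0^{T'-\tau}e_t^*dt\lesssim\tau$.

Fix $t$. Take the path given by Lemma \ref{chain} for the largest admissible $j$, or just the root if there is none. As $r$ increases from $t$, discard a node $\om\ne\emptyset$ of the path, together with its descendants, as soon as it has an event or $\Lambda2^{|\om|}\int_t^re_udu\ge h^2+r-t$. Let $\om(r)$ be the deepest surviving node and $b(r)=b_{\om(r)}$. For $r\le t+\tau$ we then have $2^{-|\om(r)|}\lesssim e^*_t$.

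Every node $\om$ of the path has $F_\om\lesssim2^{-|\om|}$ up to the time it is discarded. By \eqref{alphadom} it also has $\int_t^ra_{\alpha_u}du\le C(h^2+r-t)a_{b_\om}$. Hence $X_{t,r}-X_r$ has $\Sigma_{s,b_\om}$-norm at most $\lambda$, where $s$ is a scale comparable to $h^2+r-t$. We may thus use (K2) and \eqref{swap} for Gaussians based at $X_{t,r}$.

\step2{Comparison of two evolutions} For a triple $\Theta\in[0,\tau]\cdot\K$ put
\[
\mathcal U_r(\Theta)=\big(e^{h^2\Delta+L_\Theta}w-\ell_\Theta\big)(r,X_{t,r}).
\]
Its derivative in a direction $v\in\K-\K$ is $-e^{h^2\Delta+L_\Theta}J(v)+O(\tau)$. If $d\Theta_r=\beta_rdr$ with $\beta_r\in\K$, the drift of $\mathcal U_r(\Theta_r)$ is
\begin{equation}\label{driftU}
\big(\ell_{\alpha'_r}-e^{h^2\Delta+L_{\Theta_r}}R_r^{\beta_r}\big)(X_{t,r})+O(\tau/\pi).
\end{equation}
Let $\Theta_t=0$, with $\beta_r=\alpha_t$ until time $t+\tau/K$ and $\beta_r=b(r)$ afterwards. Let $\Theta'_r=(r-t)b(r)$. Stop at the first time $r_1\ge t+2\tau/K$ at which $\om(\cdot)$ has been constant for a time $\tau/K$. Then $r_1-t\le(j_*+2)\tau/K\le\tau$.

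We apply It\^o's formula to $\mathcal U_r(\Theta'_r)-\mathcal U_r(\Theta_r)$, which starts at $0$. The terms $\ell_{\alpha'_r}$ cancel. The integral of the $R$-term in \eqref{driftU} for $\Theta$ is at least $\mathcal D_t(h,\tau)$. The remaining contributions are each $\lesssim\tau e_t^*$, as follows.
\begin{itemize}
\item For $\Theta'$, write $R^{b(r)}=\rho+J(b(r)-\alpha_r)$. By (K2), \eqref{swap} and \eqref{alphadom}, the $R$-term is $\lesssim e_r+2^{-|\om(r)|}$.
\item Split each jump of $\Theta'$ into passages from a node to its parent $\om$. By \eqref{swap}, each changes $\mathcal U$ by $\lesssim\tau2^{-|\om|}+\tau^2$.
\item At time $r_1$, write $b=b(r_1)$ and $\Theta_{r_1}=(r_1-t)\beta$. Then $\beta\preceq Mb$ and $a_\beta\ge a_b/(j_*+2)$. So \eqref{swap} applies along the segment from $b$ to $\beta$, and the final value is $\lesssim\tau2^{-|\om(r_1)|}+\tau^2$.
\end{itemize}
Thus $\E\mathcal D_t(h,\tau)\lesssim\tau\,\E e_t^*$. Integrate in $t$.
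\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The function $e^{\delta^2\Delta}w$ is the sum of $O(\lambda)$ pieces $w_h=(e^{h^2\Delta}-e^{4h^2\Delta})w$, with $h=2^i\delta\le1$, and of a function with bounded space derivatives. It suffices to treat one $w_h$. By \eqref{norm}, it is the image under $e^{h^2\Delta/2}$ of a function bounded by $Ch^2$.

Let $\tau_t$ be the largest $\tau=2^ih^2$, $i\ge2$, not exceeding $\min\{h/\Lambda,T'-t\}$, or $0$ if there is none. Let $v,v'$ be as in the definition of $\mathcal T_{\alpha_t}$. By (K1),
\[
|L_vL_{v'}e^{\Omega_{r-t,\alpha_t}}|\lesssim(h^2+r-t)^{-2}e^{\Omega_{r-t,\alpha_t}}\qquad(0\le r-t\le\tau_t).
\]
Apply It\^o's formula to $L_vL_{v'}e^{(r-t)L_{\alpha_t}}w_h(r,X_{t,r})$ on $[t,t+\tau_t/K]$, conditionally on the past at time $t$. The resulting bound is uniform in $v,v'$, and gives
\[
\E\,\mathcal T_{\alpha_t}[w_h]\lesssim\frac{h^2}{(h^2+\tau_t)^2}+\frac1\pi+\sum_{\tau\le\tau_t}\tau^{-2}\,\E\big[\mathcal D_t(h,\tau)+\mathcal D_t(2h,\tau)\big].
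\]
The integral over $[0,T']$ of the first two terms is at most $C\Lambda^2$. Lemma \ref{plate} bounds the integral of the sum, which has $O(\lambda)$ terms.
\end{proof}

\section{The rate of convergence}\label{s6}
\begin{theorem}\label{rate}
Assume \eqref{qmom}, and suppose that for some $\gamma\in(0,1]$
\[
|g(x)-g(x')|\le C(1+|x|+|x'|)^2|x-x'|^\gamma .
\]
For every $\theta<\gamma/2$ and every compact subset of $[0,T]\times\R^n\times\R$ there is $C_\theta$ such that, on that set,
\[
|V^\eps(t,x,y)-V(t,x)|\le C_\theta\,\eps^\theta\qquad(0<\eps\le1).
\]
\end{theorem}
Until the last step of the proof, $x$ lies in the torus, $f$ and $\sigma$ are bounded and Lipschitz, $c=0$, and $g$ is $1$-Lipschitz and bounded by $1$. The proof of \eqref{gron}, with $\min\{1,|z|\}\le|z|^q$, now gives
\begin{equation}\label{reg}
|V^\eps(t,x,y)-V^\eps(t',x',y')|\le C\big(|x-x'|+|t-t'|^{1/2}+\sqrt\eps\,|y-y'|^q\big).
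\end{equation}

\subsection{Shaking the coefficients}
Let $\ell^\xi(x)=\delta^{-1}\sum_i(1-\cos(x_i-\xi_i))$. Consider the problem with controls $(\xi,u)$, dynamics $dX=f(\xi,Y_\eps,u)ds+\sigma(\xi,Y_\eps,u)dW$, and payoff $g(X(T))-\int\ell^\xi(X)ds$. Call its value $v^\eps$. If $X'$ solves \eqref{sde} with the same $u$, Gronwall's lemma gives
\[
\E|X(T)-X'(T)|\le C\Big(\delta\,\E\int\ell^\xi(X)ds\Big)^{1/2}\le C\delta+\E\int\ell^\xi(X)ds .
\]
The choice $\xi=X$ costs nothing. Therefore
\begin{equation}\label{shake}
V^\eps\le v^\eps\le V^\eps+C\delta .
\end{equation}

Let $\K_y$ be the convex hull of the triples $(f(\xi,y,u),\frac12\sigma\sigma^T(\xi,y,u),\ell^\xi)$. It is Lipschitz in $y$ for the Hausdorff distance. Let $\bar\K$ be the control set formed by the means $\int\beta(y)\mu(dy)$ of measurable selections $\beta(y)\in\K_y$. Apply Theorem \ref{conv} with the running cost as an extra state variable. For fixed $\delta$, $v^\eps$ converges to the solution $\bar v$ of $\max_{\beta\in\bar\K}(A_\beta\bar v-\ell_\beta)=0$, $\bar v(T)=g$. This is the value function of the problem with generators $L_\beta$ and costs $\ell_\beta$, $\beta\in\bar\K$. By \eqref{reg} and \eqref{shake},
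\begin{equation}\label{regbar}
|\bar v(t,x)-\bar v(t',x')|\le C(\delta+|x-x'|+|t-t'|^{1/2}).
\end{equation}

\subsection{Correctors}
From now on $\frac12\le\eps K^{C_*}/\delta^2\le1$, where $C_*=C_*(n)$ is large.

A \emph{pair} $\U=(w,k)$ consists of a tame function $w(t,x)$ and a continuous function $k(t,x,y)$ with $\int k\,d\mu=0$, whose supremum and Lipschitz constant in $y$ are bounded by a power of $1/\delta$. It stands for the perturbed test function $w+\eps\G k$. For $\beta\in\K_y$ put
\[
\Res\U=k-A_\beta w+\ell_\beta,\qquad\Err\U=\eps A_\beta\G k,\qquad N(\U)=\delta+\|w-\bar v\|_\infty .
\]
We use $\Err$ only when $k$ is smooth in $(t,x)$. The pair is \emph{admissible} if $\Res\U\ge0$. Integration in $y$ then gives $A_\beta w\le\ell_\beta$ on $\bar\K$, so
\begin{equation}\label{verif}
\bar v\le w+\sup(g-w(T)).
\end{equation}
The corresponding condition for the $\eps$-problem is $\Res\U\ge\Err\U$.

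Let $\Sm\phi=e^{\delta^2\Delta}\int_1^2\phi(t-\delta^2r)\varphi_0(r)dr$, where $\varphi_0$ is the probability density proportional to $\exp(-1/((r-1)(2-r)))$. On pairs, put $\Sm\U=(\Sm w+C\delta(T-t),\Sm k)$. Since $\Sm\ell_\beta-\ell_\beta=O(\delta)$, for a suitable $C$ we have
\[
\Res\Sm\U\ge\Sm\Res\U+\delta,\qquad\Err\Sm\U=\Sm\Err\U,\qquad N(\Sm\U)\le CN(\U).
\]
The logarithmic derivatives of the kernel of $\Sm$, in parabolic units, are bounded by powers of $\lambda$ outside a set of negligible mass. Hence for admissible $\U$ and fixed $y,\beta$,
\begin{equation}\label{harn}
|\partial_t\Res\Sm\U|+|D\Res\Sm\U|+|D^2\Res\Sm\U|\le\lambda^C\delta^{-2}\,\Res\Sm\U .
\end{equation}
Each use of $\Sm$ shortens the time interval by $2\delta^2$ at its left end. We use it boundedly many times, so by \eqref{reg} and \eqref{regbar} this is harmless.

\begin{proposition}\label{absorb}
For every admissible pair $\U=(w,k)$ there is an admissible pair $\U'=(w',k')$ with
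\[
|\Err\Sm^2\U|\le K^{-1}\Res\U',\qquad N(\U')\le CN(\U),\qquad\|k'\|_\infty\le C\big(\|k\|_\infty+\delta^{-2}N(\U)\big).
\]
\end{proposition}
\begin{proof}
Write $(w_1,k_1)=\Sm\U$, $\Res=\Res\Sm\U$ and $N=N(\U)$. Put
\[
\chi(t,x,y)=\max_{\beta\in\K_y}\big(2K|\Err\Sm\U|-\Res\big)_+,\qquad\bar\chi=\int\chi\,d\mu .
\]
\step1{A pointwise bound} Fix $\bar\alpha\in\bar\K$ and let $\rho=\ell_{\bar\alpha}-A_{\bar\alpha}w_1$. This is an average of values of $\Res$. So $\rho\ge\delta$, and $\rho$ satisfies the analogue of \eqref{harn}. For $\beta\in\K_y$ and $\beta'\in\K_{y'}$,
\[
k_1(y')=\Res(y',\beta')-\rho+L_{\beta'-\bar\alpha}w_1+\ell_{\bar\alpha-\beta'},\qquad A_\beta w_1=k_1(y)+\ell_\beta-\Res(y,\beta).
\]
Apply $A_\beta$ to the first identity. Substitute the second, and then the first again for $k_1(y)$. By \eqref{harn}, $|A_\beta k_1(y')|\le\lambda^C\delta^{-2}\Res(y,\beta)+\varphi(y,y')$, where
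\[
\varphi(y,y')=\min_{\beta^\circ\in\K_y,\,\beta'\in\K_{y'}}\Big\{|L_{\beta^\circ-\bar\alpha}L_{\beta'-\bar\alpha}w_1|+\lambda^C\delta^{-2}\big(\Res(y,\beta^\circ)+\Res(y',\beta')+\rho\big)\Big\}.
\]
Consequently $\chi(y)\le2K\eps\,\G[\varphi(y,\cdot)](y)$. Lemma \ref{green} applies to $\varphi$, with sets $S_i$ independent of $t,x,\bar\alpha$.

Choose a selection $\beta(\cdot)$ with mean $\bar\alpha$, and let $\alpha^i=\pi_i^{-1}\int_{S_i}\beta\,d\mu$. Then $\int\Res(y,\beta(y))d\mu=\rho$. For almost every $y\in S_i$ we have $a_{\beta(y)}\le\tr(a_{\beta(y)}a_{\alpha^i}^+)\,a_{\alpha^i}$, where $+$ denotes the pseudoinverse. The trace has mean at most $n$ on $S_i$. Hence
\[
\iint_{S_i\times S_i}|L_{\beta(y)}L_{\beta(y')}w_1|\,d\mu\,d\mu\le C\pi_i^2\,\mathcal T_{\alpha^i}[w_1].
\]
The terms of $\varphi$ containing $L_{\bar\alpha}$ are controlled by the case $i=0$. We conclude that
\begin{equation}\label{chibar}
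\bar\chi\lesssim\eps\Big(\delta^{-2}\rho+\sum_i\pi_i\,\mathcal T_{\alpha^i}[w_1]\Big).
\end{equation}
The possible tuples $(\alpha^i)_i$ form a compact set, so they can be chosen as Borel functions of $\bar\alpha$.

\step2{Integration along trajectories} Let $\bar\alpha_t\in\bar\K$ be any control, with trajectory $X$. Apply Proposition \ref{key} to the time mollification of $w$, with $\pi=\pi_i$, $\alpha_t=\alpha^i(\bar\alpha_t)$ and $\K=\pi_i^{-1}\int_{S_i}\K_y\,d\mu$. That function differs from $w_1$ by $O(N)$. By It\^o's formula, the expected integrals of their defects also differ by $O(N)$. For large $C_*$, \eqref{chibar} therefore gives
\begin{equation}\label{reward}
\E\int\bar\chi\,dt\le N+\E\int\rho\,dt .
\end{equation}

\step3{The new pair} Let
\[
w_2(t,x)=\sup_{\bar\alpha}\E\Big[w_1(T,X_T)+\int_t^T(\bar\chi-\ell_{\bar\alpha_r})\,dr\Big].
\]
By It\^o's formula and \eqref{reward}, $w_2\le w_1+N$. Since $\bar\chi\ge0$, also $w_2\ge\bar v-CN$. Dynamic programming with constant controls gives $A_\beta w_2-\ell_\beta+\bar\chi\le0$ in distributions, for $\beta\in\bar\K$. So for $w_3=\Sm w_2+C\delta(T-t)$, the function
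\[
\max_{\beta\in\K_y}(A_\beta w_3-\ell_\beta)+\Sm\chi
\]
has nonpositive $\mu$-mean. Subtract the mean to obtain $k_3$. Then $\Res(w_3,k_3)\ge\Sm\chi$. The pair $\U'=\frac12\Sm^2\U+\frac12(w_3,k_3)$ satisfies $\Res\U'\ge\frac12\Sm(\Res+\chi)\ge K|\Err\Sm^2\U|$. The remaining bounds follow from \eqref{regbar} and $\|\chi\|_\infty\le CK\eps\lambda^2\delta^{-2}\|k\|_\infty\le\|k\|_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}
\step1{Upper bound} The construction of $(w_3,k_3)$, with $\bar v$ in place of $w_2$ and $\chi=0$, gives an admissible pair $\U_0$ with $N(\U_0)\le C\delta$ and $\|k\|_\infty\le C/\delta$. Let $\U_{i+1}=\U_i'$ for $i<i_0:=\lceil3/\eta\rceil$, and let $\hat\U_i=\Sm^{2(i_0-i+1)}\U_i$. Then
\[
|\Err\hat\U_i|\le K^{-1}\Res\hat\U_{i+1}\quad(i<i_0),\qquad K^{-i_0}|\Err\hat\U_{i_0}|\le\delta\le\Res\hat\U_0 .
\]
Let $\U=(w,k)$ be the convex combination of the $\hat\U_i$ with weights proportional to $K^{-i}$. It satisfies $\Res\U\ge\Err\U$, $N(\U)\le C\delta$ and $\eps\|\G k\|_\infty\le\delta$.

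Along any trajectory of the shaken problem, the drift of $(w+\eps\G k)(s,X,Y_\eps)-\int\ell^\xi(X)\,ds$ is
\[
-\Res\U+\Err\U+P_{\lambda^2}k\le P_{\lambda^2}k .
\]
No smoothness in $y$ is needed here. On each interval of a fine partition, move $y$ by the Markov property, and then move $(s,x)$ by It\^o's formula conditionally on $Z$. By \eqref{mix}, $\E|P_{\lambda^2}k|\le\delta$ for trajectories starting from $y=0$. Hence
\begin{equation}\label{upper}
v^\eps(t,x,0)\le\bar v(t,x)+C\delta .
\end{equation}

\step2{A pair built from $v^\eps$} Let $v=\Sm v^\eps+C\delta(T-t)$. Its derivatives in $(t,x)$ are bounded, and Lipschitz in $y$, with constants that are powers of $1/\delta$. For a high power $h$ of $\delta$, put $w=\int v\,d\mu$ and $k=(v-P_hv)/(h\eps)$.

Use dynamic programming with a constant control $(\xi,u)$ over a time $h\eps$. The increments of $X$ do not depend on $(t,x)$, so we may apply $\Sm$ to the resulting inequality. It\^o's formula conditionally on $Z$, together with \eqref{mix}, then gives for $\beta\in\K_y$
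\[
k\ge A_\beta v-\ell_\beta-\mathsf n(y),\qquad\mathsf n(y)=\delta^{-C}\min\{1,h^{q/2}(1+|y|)^q\},
\]
where $C$ does not depend on the power chosen for $h$. Moreover $\eps\G k=h^{-1}\int_0^h(P_s-P_{\lambda^2+s})v\,ds$. So \eqref{mix} also gives $|A_\beta(w+\eps\G k-v)|\le\mathsf n$. Choose $h$ so that $\bar{\mathsf n}=\int\mathsf n\,d\mu\le\delta$. The pair
\[
\U^\eps=\big(w+2\bar{\mathsf n}(T-t),\ k+2\mathsf n-2\bar{\mathsf n}\big)
\]
satisfies $\Res\U^\eps\ge\Err\U^\eps$. By \eqref{reg} and \eqref{shake}, its first component is within $C\delta$ of $v^\eps(\cdot,\cdot,0)$.

\step3{Lower bound} Let $d=\|v^\eps(\cdot,\cdot,0)-\bar v\|_\infty$ and $\U^\eps_i=\Sm^{2i}\U^\eps$. We construct admissible pairs $\mathsf W_i$ and numbers $p_i>0$ with
\[
|\Err\U_i^\eps|\le p_i\,\Res\mathsf W_i,\qquad N(\mathsf W_i)\le C_i(\delta+d).
\]
Start with $\mathsf W_0=\Sm\U_0$ and $p_0=\delta^{-C}$. Given $\mathsf W_i$, the pair $\tilde\U_i=(\U_i^\eps+p_i\mathsf W_i)/(1+p_i)$ is admissible, because $\Res\U_i^\eps\ge\Err\U^\eps_i$. Proposition \ref{absorb}, applied to $\tilde\U_i$ and $\mathsf W_i$, gives
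\[
|\Err\U_{i+1}^\eps|\le K^{-1}\big((1+p_i)\Res\tilde\U_i'+p_i\Res\mathsf W_i'\big).
\]
So we take $p_{i+1}=(1+2p_i)/K$, and for $\mathsf W_{i+1}$ the corresponding convex combination of $\tilde\U_i'$ and $\mathsf W_i'$.

After boundedly many steps $p_i\le2/K$. Then \eqref{verif} for $\tilde\U_i$ gives $\bar v\le v^\eps(\cdot,\cdot,0)+C\delta+Cd/K$. Together with \eqref{upper}, this proves $d\le C\delta$.

\step4{Conclusion} Given a small $\eps$, define $\delta$ by $\eps=\delta^{2+C_*\eta}$. The bound just proved applies to both $\eps$ and $\eps/2$, with the same $\bar v$. By \eqref{shake} and \eqref{reg}, $|V^\eps-V^{\eps/2}|\le C\delta$ for bounded $y$. The constant depends on $f,\sigma$ only through their bounds and Lipschitz constants. A $\gamma$-H\"older payoff of norm $1$ is within $C\delta^\gamma$ of a payoff with Lipschitz constant $C\delta^{\gamma-1}$. For such a payoff the bound becomes $C\delta^\gamma$.

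Return to $\R^n$. The discount is a deterministic factor, so we may keep $c=0$. Let $R=\eps^{-\eta}$ and $x=Rx'$. Multiply $f(Rx',y,u)/R$, $\sigma(Rx',y,u)/R$ and $g(Rx')$ by a smooth cutoff equal to $1$ for $|x'|\le1$ and to $0$ for $|x'|\ge2$, and extend periodically. The new coefficients are bounded and Lipschitz uniformly in $R$. The new payoff has H\"older norm at most $CR^3$. By \eqref{gron}, the modification changes $V^\eps$ and $V^{\eps/2}$ on compact sets by $O(R^{-p})$ for every $p$. Hence, on compact sets,
\[
|V^\eps-V^{\eps/2}|\le C\eps^{\gamma/(2+C_*\eta)-3\eta}.
\]
Since $C_*$ depends only on $n$, the exponent is positive and exceeds $\theta$ for small $\eta$. Sum over $\eps,\eps/2,\eps/4,\dots$ and use Theorem \ref{conv}.\qed

\section{Applications and examples}\label{s7}
\subsection{Optimality of the exponent}
\begin{proposition}\label{sharp}
Let $Z$ be any nondeterministic L\'evy process satisfying \eqref{qmom}, and let $\gamma\in(0,1]$. There are data as in Theorem \ref{rate}, with $n=1$ and no control, such that $V^\eps(0,1,0)-V(0,1)\ge\eps^{\gamma/2}/C$ for small $\eps$.
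\end{proposition}
\begin{proof}
Let $\mathcal L$ be the generator of $Y$ and $\varsigma^2$ the Gaussian coefficient of $Z$. Choose $\psi\in C_c^\infty(\R)$ so that the bounded continuous function $\psi_1=\varsigma^2\psi'^2+\int(\psi(\cdot+z)-\psi)^2\nu(dz)$ is positive at a point of the support of $\mu$. The function $\phi=\mathcal L\psi$ is bounded and Lipschitz, and $\int\phi\,d\mu=0$.

The process $S_t=\int_0^t\phi(Y_s^0)ds$ differs by a bounded amount from a martingale with bounded jumps and bracket $\int_0^t\psi_1(Y^0_s)ds$. So $\E S_t^2\ge t/C$ and $\E S_t^4\le Ct^2$ for large $t$. By the Paley--Zygmund inequality, $|S_t|\ge\sqrt t/C$ with probability at least $1/C$. Take $f=x\phi(y)$, $\sigma=c=0$ and $g=|x-1|^\gamma$. Then $V=g$, while $V^\eps(0,1,0)=\E|\exp(\eps S_{T/\eps})-1|^\gamma\ge\eps^{\gamma/2}/C$.
\end{proof}

\subsection{Asset pricing and Merton's problem}
Both applications in \cite[Section 7]{BCS} satisfy the assumptions of Section \ref{s2}. By Theorem \ref{conv}, their effective equations remain valid for every $Z$ satisfying \eqref{logmom}. This includes the compound Poisson, Gamma, inverse Gaussian and stable subordinators, all excluded in \cite{BCS}. The Gamma, inverse Gaussian and stable subordinators satisfy \eqref{qmom} as well, as does a compound Poisson process with exponential jumps. As in \cite{BCS}, the volatility must be a bounded Lipschitz function of the factor.

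Under \eqref{qmom}, consider a European option with Lipschitz payoff on any number of assets. Its price differs by $O(\eps^\theta)$, for every $\theta<1/2$, from the price computed with the averaged variances $\int\sigma_i^2\,d\mu$. The same bound holds for Merton's problem with a Lipschitz utility, concave or not, and any compact set of portfolios, the limit being given by \eqref{eff}. In both cases the volatility may vanish.

\end{document}
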